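\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\bw}{\bigwedge}
\newcommand{\oo}{\otimes}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
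\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Cohomology of Schur functors of Schwarzenberger bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raicu and Sam showed that the exterior powers of a Schwarzenberger bundle $\mc{E}$ on $\PP^m$ have supernatural cohomology. We extend their calculation to arbitrary Schur functors $\bS_\lambda$ in characteristic zero:
\begin{enumerate}
\item We determine every cohomology group of $\bS_\lambda\mc{E}(t)$, as an $\SL_2$-representation, for all $t$ outside an explicit set of at most $m(\lambda_1-1)^2$ integers. This bound is independent of the degree of $\mc{E}$. The groups are computed by a canonical filtration by subbundles whose $r$-th factor has cohomology only in degree $r$.
\item When $\lambda$ has at most two columns, we obtain the entire cohomology table.
\item We prove that unless $\mc{E}$ is the tautological quotient bundle, its only supernatural Schur functors are the twists of its exterior powers.
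\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this article is to prove an analogue of Bott's theorem for Schwarzenberger bundles. Let $U=\CC^2$, and view $\PP^m$ as the space of effective divisors of degree $m$ on $\PP^1$. For $d\geq0$ and $n=d+m$, the \defi{Schwarzenberger bundle} $\mc{E}=\mc{E}^m_d$ has fiber $\rH^0(\xi,\mc{O}_{\PP^1}(n))$ at a divisor $\xi$. It has rank $m$, determinant $\mc{O}(d+1)$, and an $\SL_2$-equivariant presentation \cite{Sch}
\begin{equation}\label{eq:pres}
0\lra\Sym^dU\oo\mc{O}(-1)\lra\Sym^nU\oo\mc{O}\lra\mc{E}\lra0.
\end{equation}
In their study of Hermite reciprocity, Raicu and Sam \cite[Theorem~3.1]{RS} proved that
\begin{equation}\label{eq:RS}
\bw^k\mc{E}\simeq\sigma_*\mc{O}(n+1-k,0),\qquad\sigma\colon\PP^k\times\PP^{m-k}\lra\PP^m,
\end{equation}
where $\sigma$ is addition of divisors. It follows that $\bw^k\mc{E}$ is \defi{supernatural} in the sense of \cite{ES}: each twist has at most one non-zero cohomology group, and $m$ twists have none. For $d=0$ the bundle $\mc{E}$ is the tautological quotient, and by Bott's theorem every $\bS_\lambda\mc{E}$ is supernatural \cite[Theorem~6.2]{ES}. For $d>0$ and $m\geq2$ it is no longer homogeneous, and several cohomology groups of $\bS_\lambda\mc{E}(t)$ can be non-zero at once. The problem is then to separate them.

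Only negative twists are difficult, since $\bS_\lambda\mc{E}$ is $0$-regular. Extension groups of tautological bundles and of their exterior powers were computed, in various ranges, in \cite{Kru,MOS,MN}. Ein, Niu and Park \cite[Section~4]{ENP} treat untwisted symmetric powers for curves of any genus. For general Schur functors, the closest result that we know is the Borel--Weil--Bott theorem of Gautam, Lin and Sinha for Quot schemes on $\PP^1$ \cite[Theorem~1.1]{GLS}. On $\PP^m$ it covers the twists with $0\leq-t\leq m-|\lambda|$. The range of interest, however, is $0<-t\leq\lambda_1(d+1)+m$, which grows with $d$.

We determine the cohomology at all but at most $m(\lambda_1-1)^2$ of these twists. Over a reduced divisor the fiber of $\mc{E}$ is a sum of $m$ lines, so the fiber of $\bS_\lambda\mc{E}$ is a sum of weight spaces. Given an integer $\tau$, we sort the weights by their number of entries smaller than $\tau$. We prove that this gives a filtration of $\bS_\lambda\mc{E}$ by subbundles on all of $\PP^m$, whose factors $\gr^\tau_r$ satisfy
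\[
\rH^r(\PP^m,\bS_\lambda\mc{E}(t))\simeq\rH^r(\PP^m,\gr_r^\tau(t)),\qquad\rH^i(\PP^m,\gr^\tau_r(t))=0\text{ for }i\neq r,
\]
whenever $-t$ lies in an explicit interval, roughly from $(\tau-1)(d+1)$ to $\tau(d+1)$. Each individual group is thus an Euler characteristic up to sign, and we give a closed formula for it. The precise statement is Theorem~\ref{thm:main}. For one column the intervals cover $\ZZ$, and we recover the cohomology table found in \cite{RS}. For two columns the omitted twists are acyclic, so the table is again complete. With three or more columns we do not determine the cohomology at the omitted twists, and Remark~\ref{rem:sharp} shows that the vanishing above can fail there.

The proof occupies Sections~\ref{sec:flat}--\ref{sec:char}. The filtration is defined over the reduced divisors, and the first difficulty is that its factors might be singular along the discriminant. In Section~\ref{sec:flat} we exclude this by identifying it with the composition series of a $\mc{D}$-module on the space of pairs consisting of a matrix and a vector. The geometry of this space that we use, including the small and semismall maps, comes from work of Finkelberg--Ginzburg \cite{FG} and Achar--Henderson \cite{AH}. In Section~\ref{sec:vanishing} we deduce the vanishing from local freeness, adapting Yuzvinsky's method of sheaves on the lattice of an arrangement \cite{Yuz}. The characters are computed in Section~\ref{sec:char} from a $\mc{D}$-module direct image, in the spirit of \cite{Rai}. A different filtration, for symmetric powers of tautological bundles on Hilbert schemes of surfaces, was used by Scala \cite{Sca}.

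Section~\ref{sec:super} contains a converse to the theorem of Raicu and Sam: for $d\geq1$, the bundle $\bS_\lambda\mc{E}$ is supernatural only if it is a twist of an exterior power.

\subsection*{Notation}

We work over $\CC$, and write $C=\PP^1$. A finite dimensional rational representation $V$ of $\GL_m$ has a character $\ch V$ in variables $x_1,\dots,x_m$, and an associated bundle $\mc{V}=V(\mc{E})$. Characters of $\SL_2$ are Laurent polynomials in $u$. For $j\in\ZZ$ we put $[j]=(u^j-u^{-j})/(u-u^{-1})$, so that $\Sym^jU$ has character $[j+1]$. We also put $[j]!=[1]\cdots[j]$ and $(q)_j=(1-q)\cdots(1-q^j)$. We write $\chi$ for the $\SL_2$-equivariant Euler characteristic.

The fiber of $\mc{O}_C(1)$ at $0$ has character $u$, and the coordinate $z$ on $C\setminus\{\infty\}$ has character $u^{-2}$. Let $\bA^m\subset\PP^m$ be the set of divisors avoiding $\infty$. Its coordinate ring is the graded ring $\Lambda_m$ of symmetric polynomials, and over it $\mc{E}$ has basis $1,z,\dots,z^{m-1}$, in degrees $0,\dots,m-1$.

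\section{The index filtration}\label{sec:main}

In this section we state the main theorem and discuss some special cases. For $\tau\in\ZZ$, the \defi{index} of a weight $\mu\in\ZZ^m$ is
\[
\ind_\tau(\mu)=\#\{i:\mu_i<\tau\}.
\]
At a reduced divisor $\xi=p_1+\dots+p_m$, the decomposition $\mc{E}_\xi=\bigoplus_i\mc{O}_C(n)|_{p_i}$ splits $\mc{V}_\xi$ into weight spaces. We let $F^\tau_r\mc{V}\subseteq\mc{V}$ be the sheaf of sections whose value at every reduced divisor involves only weights of index at most $r$. This condition is independent of the ordering of the $p_i$. We put $\gr_r^\tau\mc{V}=F^\tau_r\mc{V}/F^\tau_{r-1}\mc{V}$ for $0\leq r\leq m$.

The filtration is $\SL_2$-equivariant and respects direct sums in $V$. The quotients $\mc{V}/F^\tau_r\mc{V}$ are torsion-free, so the filtration is determined by its restriction to any dense open set. In particular,
\begin{equation}\label{eq:dual}
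F_r^{\tau+1}(\mc{V}\oo\det\mc{E})=F_r^\tau\mc{V}\oo\det\mc{E},\qquad(F_r^\tau\mc{V})^\perp=F^{1-\tau}_{m-r-1}(\mc{V}^\vee).
\end{equation}

Let $\lambda$ be a partition with $\ell=\lambda_1\geq1$ columns, of lengths $m\geq k_1\geq\dots\geq k_\ell$. For $0<j<\ell$ we define
\begin{equation}\label{eq:AB}
A_j=j(d+1)+\sum_{c>\ell-j}(m-k_c),\qquad B_j=j(d+1)+m-\sum_{c\leq\ell-j}k_c.
\end{equation}
We also set $A_0=B_0=0$, $A_\ell=B_\ell=\ell(d+1)+m$, $A_{-1}=-\infty$ and $B_{\ell+1}=\infty$. Note that \eqref{eq:AB} remains valid for $A_0$ and $B_\ell$. Call $t$ \defi{exceptional} if $B_j<-t\leq A_j$ for some $0<j<\ell$. The difference $A_j-B_j$ is independent of $d$ and at most $m(\ell-1)$, so there are at most $m(\ell-1)^2$ exceptional twists. Every other $t$ satisfies
\begin{equation}\label{eq:chamber}
A_{\tau-1}<-t\leq B_\tau\quad\text{for some }0\leq\tau\leq\ell+1,
\end{equation}
as one sees by taking the least $\tau$ with $-t\leq B_\tau$.

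To write the formula, fix $\tau$ and $r$, and put $a=m-r$. For $1\leq i<j\leq m$ define power series in $w$ by
\[
\kappa_{ij}(w,q)=q^\tau\cdot
\begin{cases}
\dfrac{1-w}{1-qw}&\text{if }j\leq a,\\[2ex]
\dfrac{(1-w)^2}{(1-qw)(q-w)}&\text{if }i\leq a<j,\\[2ex]
\dfrac{1-w}{q-w}&\text{if }a<i.
\end{cases}
\]
Define integers $\gamma_{\mu,\nu}$, which depend on $V,\tau,r$ but not on $d$ or $t$, by
\[
\ch V\cdot\prod_{i<j}\kappa_{ij}\left(\frac{x_j}{x_i},\frac1{y_iy_j}\right)=\sum_{\mu,\nu\in\ZZ^m}\gamma_{\mu,\nu}\,x^\mu y^\nu.
\]
Finally, let $\rho=(1,\dots,a,1,\dots,r)$ and $\Omega=\{\mu\in\ZZ^m:\mu_1,\dots,\mu_a\geq\tau>\mu_{a+1},\dots,\mu_m\}$.

\begin{theorem}\label{thm:main}
Let $V=\bS_\lambda\CC^m$, let $d\geq0$, and suppose that $t$ and $\tau$ satisfy \eqref{eq:chamber}. For each $0\leq r\leq m$, the sheaf $\gr^\tau_r\mc{V}(t)$ is locally free and has cohomology only in degree $r$, and
\[
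\rH^r(\PP^m,\bS_\lambda\mc{E}(t))\simeq\rH^r(\PP^m,\gr_r^\tau\mc{V}(t)).
\]
The character of this $\SL_2$-representation is
\begin{equation}\label{eq:formula}
\frac{(-1)^r}{[m-r]!\,[r]!}\sum_{\mu\in\Omega,\ \nu\in\ZZ^m}\gamma_{\mu,\nu}\prod_{i=1}^m[t+n\mu_i+\nu_i+\rho_i].
\end{equation}
\end{theorem}

The sum is finite. Indeed, each $\mu$ that occurs is a weight of $V$ minus a sum of positive roots, so $|\mu|$ is fixed and the partial sums $\mu_1+\dots+\mu_i$ are bounded above. On $\Omega$ they are then also bounded below. For each $\mu$, finitely many $\nu$ occur.

For example, if $\lambda=(1^k)$, $\tau=1$ and $r=m-k$, then only $\mu=(1^k,0^{m-k})$ contributes, and \eqref{eq:formula} becomes
\[
(-1)^{m-k}\prod_{i=1}^k\frac{[t+n+1-k+i]}{[i]}\cdot\prod_{j=1}^{m-k}\frac{[t+j]}{[j]}.
\]
Its zeros form the root sequence of \cite[Theorem~3.1]{RS}. The next case can also be settled completely.

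\begin{proposition}\label{prop:two}
If $\lambda$ has two columns and $t$ is exceptional, then $\bS_\lambda\mc{E}(t)$ has no cohomology.
\end{proposition}

\begin{proof}
The bundle $\bS_\lambda\mc{E}(t)$ is a summand of $\bw^{k_1}\mc{E}\oo\bw^{k_2}\mc{E}(t)$. By \eqref{eq:pres}, the bundle $\bw^{k_2}\mc{E}$ has a resolution by sums of $\mc{O}(-i)$ with $0\leq i\leq k_2$. Using \eqref{eq:RS}, it suffices to check that $\mc{O}(t+n+1-k_1-i)$ is acyclic on $\PP^{k_1}$ for these $i$. The hypothesis says that $n+1-k_1<-t\leq n+1-k_2$, so the degree lies between $-k_1$ and $-1$.
\end{proof}

By Pieri's rule, Theorem~\ref{thm:main} and Proposition~\ref{prop:two} determine $\Ext^r(\bw^i\mc{E},\bw^j\mc{E}(t))$ for all $r,i,j,t$.

\begin{remark}\label{rem:sharp}
The bounds in \eqref{eq:chamber} cannot be relaxed in general. Take $\mc{V}=\Sym^m\mc{E}$ with $m\geq3$, so that $B_1=d+2$ and $A_1=n$. Both $\gr_0^1\mc{V}$ and $\gr_m^2\mc{V}$ are line bundles, corresponding to the weight $(1^m)$. Over $\bA^m$, the first is generated by the product in $\Sym^m\mc{E}$ of the $m$ sections $\prod_{j\neq i}(z-p_j)$. This generator has degree $m(m-1)$, so $\gr_0^1\mc{V}=\mc{O}(n-2m+2)$. The norm $f^m\mapsto\prod_if(p_i)$ identifies the second with $\mc{O}(n)$. Hence for every $t$ with $B_1<-t\leq A_1$ we have
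\[
\rH^m(\gr_0^1\mc{V}(t))\neq0\quad\text{and}\quad\rH^0(\gr_m^2\mc{V}(t))\neq0.
\]
For $0<-t\leq B_1$, Theorem~\ref{thm:main} gives $\rH^0(\Sym^m\mc{E}(t))=\rH^0(\mc{O}(t+n-2m+2))$. This recovers \cite[Proposition~5.2]{RS}, on the uniqueness of the section that encodes Hermite reciprocity.
\end{remark}

\section{Local freeness via cyclic vectors}\label{sec:flat}

This section is devoted to the following statement.

\begin{theorem}\label{thm:flat}
The sheaf $\gr_r^\tau\mc{V}$ is locally free for all $V$, $\tau$ and $r$.
\end{theorem}

By \eqref{eq:dual} we may take $\tau=0$. Since the $\SL_2$-translates of $\bA^m$ cover $\PP^m$, it is enough to work over $\bA^m$.

We use the Riemann--Hilbert correspondence, with its compatibility with direct images, inverse images and local cohomology \cite{HTT}. We also use two standard facts about perverse sheaves \cite[Chapters~3 and~8]{Ach}. First, the direct image of $\CC_Y[\dim Y]$ under a proper map from a smooth irreducible variety $Y$ is perverse if the map is semismall, and is the intersection complex of a local system if the map is small onto its image.

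Second, a representation $\theta$ of the symmetric group $\mf{S}_e$ defines a local system on the regular semisimple locus of $\mf{gl}_e$. Write its intersection complex as $\mc{S}(\theta)[e^2]$. The regular representation gives the direct image of the constant sheaf under the Grothendieck--Springer map. Parabolic induction takes $\mc{S}(\theta')\boxtimes\mc{S}(\theta'')$ to $\mc{S}(\operatorname{Ind}(\theta'\boxtimes\theta''))$.

\subsection{A filtration by $\mc{D}$-modules}

Let $G=\GL_m$ and $\mf{X}=\mf{gl}_m\times\CC^m$, and put
\[
\Delta(X,v)=\det(v,Xv,\dots,X^{m-1}v),\qquad R=\CC[\mf{X}][\Delta^{-1}].
\]
We let $\CC^\times$ act by scaling $X$. A pair $(X,v)$ with $\Delta\neq0$ and characteristic polynomial $f$ is the same as a linear isomorphism $\CC[z]/(f)\to\CC^m$, $z^i\mapsto X^iv$. Thus $\{\Delta\neq0\}$ is the frame bundle of $\mc{E}|_{\bA^m}$, and
\[
\Gamma(\bA^m,\mc{V})=(V\oo R)^G
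\]
as graded $\Lambda_m$-modules.

Let $\mf{t}^\circ$ be the set of diagonal matrices with distinct entries, and let $\mf{X}^{rs}\subset\mf{X}$ be the locus where $X$ has distinct eigenvalues. The action map $G\times\mf{t}^\circ\times\CC^m\to\mf{X}^{rs}$ is a principal bundle for the normalizer of the diagonal torus, and it pulls $\Delta$ back to a unit times $v_1\cdots v_m$. Over $\CC[G\times\mf{t}^\circ]$, the monomials $v^\mu$ with $\ind_0(\mu)\leq r$ span a $\mc{D}$-module. It is stable under the normalizer, so it descends to $\mf{X}^{rs}$.

Let $W_r\subseteq R$ consist of the functions whose pullback lies in this span. These are $G\times\CC^\times$-stable $\mc{D}$-submodules with $W_{-1}=0$ and $W_m=R$. The support of $W_r/W_{r-1}$ meets $\mf{X}^{rs}$ in a non-empty set of codimension exactly $r$.

An element of $(V\oo R)^G$ restricts to $\mf{t}^\circ\times(\CC^\times)^m$ as $\sum_\mu\phi_\mu(X)v^\mu$, and by equivariance $\phi_\mu$ takes values in the weight space $V_\mu$. Hence $(V\oo W_r)^G=\Gamma(\bA^m,F_r^0\mc{V})$. Since $G$ is reductive,
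\begin{equation}\label{eq:inv}
\Gamma(\bA^m,\gr^0_r\mc{V})=(V\oo W_r/W_{r-1})^G.
\end{equation}

\subsection{The composition factors}

Put $a=m-r$, and consider the smooth variety
\[
\mf{Y}_r=\{(X,v,E):E\subseteq\CC^m,\ \dim E=a,\ XE\subseteq E,\ v\in E\}
\]
of dimension $m^2+a$. The projection $\pi_r\colon\mf{Y}_r\to\mf{X}$ is proper. It is birational onto its image, since $E=\CC[X]v$ at a general point. Let $\mc{S}_r$ be the complex on $\mf{Y}_r$ obtained by pulling back the $\GL_r$-equivariant complex $\mc{S}(\mathrm{sgn})$ by means of the endomorphism that $X$ induces on $\CC^m/E$. We define
\[
\mc{K}_r=\mathrm{R}\pi_{r*}\mc{S}_r[m^2+a].
\]
Let $\iota\colon Z\to\mf{X}$ be the inclusion of the locus where $X$ is nilpotent.

\begin{lemma}\label{lem:small}
The complex $\mc{K}_r$ is a simple self-dual perverse sheaf with support $\pi_r(\mf{Y}_r)$, and $\iota^!\mc{K}_r[m]$ is perverse.
\end{lemma}

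\begin{proof}
Let $\tilde{\mf{Y}}$ parametrize triples $(X,v,E_\bullet)$, where $E_\bullet$ is a complete $X$-stable flag and $v\in E_a$. It is smooth of dimension $m^2+a$. The map $\tilde{\mf{Y}}\to\mf{Y}_r$ is locally a base change of the Grothendieck--Springer map for $\mf{gl}_a\times\mf{gl}_r$. Therefore $\mc{K}_r$ is a summand of $\mathrm{R}\tilde\pi_*\CC[m^2+a]$, where $\tilde\pi\colon\tilde{\mf{Y}}\to\mf{X}$ is the projection.

Stratify $\tilde{\mf{Y}}\times_{\mf{X}}\tilde{\mf{Y}}$ by the relative position of the two flags $E_\bullet,E'_\bullet$. Each stratum is a vector bundle over a $G$-orbit of pairs of flags. Its fiber is the product of the Lie algebra of the stabilizer with $E_a\cap E_a'$. The stratum thus has dimension $m^2+\dim(E_a\cap E'_a)\leq m^2+a$, and its general point lies over $\mf{X}^{rs}$. Since $\tilde\pi$ is finite over $\mf{X}^{rs}$, it follows that $\tilde\pi$ is small onto its image. Hence $\mc{K}_r$ is the intersection complex of a local system. As $\pi_r$ is birational onto its image, this local system has rank one and monodromy in $\{\pm1\}$, which proves the first assertion.

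The preimage $\tilde Z=\tilde\pi^{-1}(Z)$ is smooth of codimension $m$ in $\tilde{\mf{Y}}$. Requiring $X$ to be nilpotent also lowers the dimension of each stratum above by $m$, so $\tilde Z\to Z$ is semismall. By proper base change, $\iota^!\mc{K}_r[m]$ is a summand of $\mathrm{R}\tilde\pi_*\CC_{\tilde Z}[\dim\tilde Z]$, which is perverse.
\end{proof}

\begin{proposition}\label{prop:factors}
The $\mc{D}$-module $W_r/W_{r-1}$ corresponds to $\mc{K}_r$.
\end{proposition}

\begin{proof}
Consider the locus in $\mf{X}$ where $\CC^m/\CC[X]v$ has dimension $e$. Over it, $\mf{Y}_r$ parametrizes the $X$-stable subspaces of codimension $r$ in this quotient. By proper base change, the restriction of $\mathrm{R}\pi_{r*}\mc{S}_r$ to the locus vanishes for $r>e$, and for $r\leq e$ it is the pullback from $\mf{gl}_e$ of
\[
\mc{S}\left(\operatorname{Ind}_{\mf{S}_{e-r}\times\mf{S}_r}^{\mf{S}_e}(\mathrm{triv}\boxtimes\mathrm{sgn})\right)=\mc{S}\left(\bw^r\CC^e\right).
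\]
For $e>0$ the permutation representation $\CC^e$ has a trivial summand, so the alternating sum of its exterior powers vanishes. Writing $j$ for the inclusion of $\{\Delta\neq0\}$, which is the locus $e=0$, we get
\[
\big[j_!\CC[m^2+m]\big]=\sum_{r=0}^m[\mc{K}_r]
\]
in the Grothendieck group of constructible complexes. By Lemma~\ref{lem:small} and Verdier duality, the composition factors of the perverse sheaf $\mathrm{R}j_*\CC[m^2+m]$ are $\mc{K}_0,\dots,\mc{K}_m$. This sheaf corresponds to $R$, so $R$ has length $m+1$ and each $W_r/W_{r-1}$ is simple. Comparing the codimensions of the supports finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
By Lemma~\ref{lem:small} and Proposition~\ref{prop:factors}, the local cohomology $\rH^i_Z(W_r/W_{r-1})$ vanishes for $i\neq m$. The locus $Z$ is cut out by the generators of the maximal homogeneous ideal $\mf{m}\subset\Lambda_m$, which are $G$-invariant. Applying $(V\oo-)^G$ to the \v{C}ech complex on these generators and using \eqref{eq:inv}, we get
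\[
\rH^i_{\mf{m}}\big(\Gamma(\bA^m,\gr_r^0\mc{V})\big)=0\quad\text{for }i<m.
\]
A finitely generated graded $\Lambda_m$-module with this property is free.
\end{proof}

We will also need a version on products. Let $m=m_1+\dots+m_b$, and consider on $\prod_i\PP^{m_i}$ the bundles $\mc{E}_i=\mc{E}^{m_i}_{n-m_i}$. The index filtration of $V(\bigoplus_i\mc{E}_i)$ is defined as before.

\begin{corollary}\label{cor:levi}
The $r$-th factor of the index filtration of $V(\bigoplus_i\mc{E}_i)$ is the vector bundle
\[
\bigoplus_{V_1\boxtimes\dots\boxtimes V_b}\ \bigoplus_{r_1+\dots+r_b=r}\gr^\tau_{r_1}V_1(\mc{E}_1)\boxtimes\dots\boxtimes\gr^\tau_{r_b}V_b(\mc{E}_b),
\]
where the first sum runs over a decomposition of $V$ into irreducibles for $\prod_i\GL_{m_i}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:flat}, the tensor product filtration is a filtration by subbundles. It agrees with the index filtration on a dense open set, hence everywhere.
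\end{proof}

\section{A vanishing theorem}\label{sec:vanishing}

We now convert local freeness into a statement about cohomology. Throughout this section we take
\[
V=\bw^{k_1}\CC^m\oo\dots\oo\bw^{k_\ell}\CC^m,\qquad m\geq k_1\geq\dots\geq k_\ell\geq0,
\]
fix $1\leq\tau\leq\ell$, and define $A_{\tau-1}$ and $B_\tau$ by \eqref{eq:AB}.

\begin{theorem}\label{thm:vanishing}
\begin{enumerate}
\item[(a)] If $-t>A_{\tau-1}$, then $\rH^i\big((\mc{V}/F^\tau_{r-1}\mc{V})(t)\big)=0$ for $i<r$.
\item[(b)] If $-t\leq B_\tau$, then $\rH^i\big(F^\tau_r\mc{V}(t)\big)=0$ for $i>r$.
\end{enumerate}
\end{theorem}

We need a form of \eqref{eq:RS} that respects weights. At a point $(\eta,\eta')\in\PP^k\times\PP^{m-k}$, restrict sections from $\eta+\eta'$ to $\eta$. This gives a map $\sigma^*\bw^k\mc{E}\to\mc{O}(n+1-k,0)$. Over $\bA^m$, its adjoint sends the monomial basis of $\bw^k\mc{E}$ to the Schur polynomials of $\eta$ whose diagrams fit in a $k\times(m-k)$ rectangle. These form a basis of $\Lambda_k\oo\Lambda_{m-k}$ over $\Lambda_m$, so the adjoint is an isomorphism there, and hence everywhere by equivariance. Over a reduced divisor it matches the weight lines with the points in the fiber of $\sigma$.

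Let $\varpi\colon C^m\to\PP^m$ be the quotient map. We order the set partitions $\Pi$ of $\{1,\dots,m\}$ so that finer partitions are smaller. For $p\in C^m$, let $\Pi_p$ be the partition recording which coordinates of $p$ coincide. The diagonal $C^\Pi=\{p:\Pi\leq\Pi_p\}$ is a product of copies of $C$, one for each block of $\Pi$. It is an orbit of the group $\SL_2^\Pi$, acting on $C^m$ block by block.

Let $Y_\Pi\to C^m$ be the scheme parametrizing, over $p$, subdivisors
\[
\eta_{c,I}\leq\sum_{i\in I}p_i\quad(1\leq c\leq\ell,\ I\in\Pi),\qquad\text{with }\sum_{I}\deg\eta_{c,I}=k_c.
\]
It is a disjoint union of base changes of products of addition maps. It is therefore finite, flat and generically \'etale over $C^m$, and in particular reduced. Its irreducible components are copies of $C^m$, indexed by the tuples $M=(M_1,\dots,M_\ell)$ of subsets of $\{1,\dots,m\}$ with $|M_c|=k_c$, and given by $\eta_{c,I}=\sum_{i\in M_c\cap I}p_i$. The same tuples index the standard basis of $V$, and $M$ has weight $\mu(M)_i=\#\{c:i\in M_c\}$.

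For $\Pi'\leq\Pi$, addition of divisors gives a map $Y_{\Pi'}\to Y_\Pi$. The $\SL_2^\Pi$-equivariant line bundles
\[
\mc{L}=\mc{O}_{C^m}(t,\dots,t)\oo\bigotimes_{c,I}\eta_{c,I}^*\mc{O}(n+1-k_c)
\]
on the $Y_\Pi$ correspond under pullback along these maps. On the component $M$, they restrict to
\[
\mc{L}_M=\mc{O}_{C^m}(e_1(M),\dots,e_m(M)),\qquad e_i(M)=t+\sum_{c\,:\,i\in M_c}(n+1-k_c).
\]
Fix $r$. Let $Y'_\Pi$ be the reduced union of the components with $\ind_\tau\mu(M)\geq r$, and let
\[
\mc{R}_\Pi\subseteq\bigoplus_{\ind_\tau\mu(M)\geq r}\mc{L}_M
\]
be the direct image on $C^m$ of $\mc{L}|_{Y'_\Pi}$. It is an $\SL_2^\Pi$-equivariant subsheaf.

\begin{lemma}\label{lem:R}
The sheaves $\mc{R}_\Pi$ are locally free, and for the partition with one block we have $\mc{R}_\Pi=\varpi^*\big((\mc{V}/F^\tau_{r-1}\mc{V})(t)\big)$. If $\Pi'\leq\Pi$ then $\mc{R}_\Pi\subseteq\mc{R}_{\Pi'}$, with equality near $p$ when $\Pi'$ is the common refinement $\Pi\wedge\Pi_p$.
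\end{lemma}

\begin{proof}
For one block, \eqref{eq:RS} identifies the direct image of $\mc{L}$ with $\varpi^*(\mc{V}(t))$. The two sheaves in the statement are torsion-free quotients of this bundle with the same generic fiber, so they agree.

In general, $\mc{R}_\Pi$ is locally free if and only if $Y'_\Pi$ is flat over $C^m$, and this can be tested with any line bundle in place of $\mc{L}$. We use $\bigotimes_{c,I}\eta_{c,I}^*\mc{O}(n+1-\deg\eta_{c,I})$. By \eqref{eq:RS}, its direct image from $Y_\Pi$ is the pullback of $V(\bigoplus_I\mc{E}^{|I|}_{n-|I|})$. Its direct image from $Y'_\Pi$ is the quotient by the $(r-1)$-st step of the index filtration, which is locally free by Corollary~\ref{cor:levi}.

The inclusions come from the maps $Y_{\Pi'}\to Y_\Pi$. If $\Pi'=\Pi\wedge\Pi_p$, this map is an isomorphism near $p$, because a subdivisor of a sum of divisors with disjoint supports splits uniquely.
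\end{proof}

For a downward closed set $\mc{P}$ of partitions, consider the complex $K(\mc{P})$ with terms
\[
K(\mc{P})^j=\bigoplus_{\Pi_0>\dots>\Pi_j\text{ in }\mc{P}}\mc{R}_{\Pi_j}
\]
and the usual simplicial coboundary. We write $K(\Pi)$ when $\mc{P}$ is the set of all refinements of $\Pi$. The diagonal map $\mc{R}_\Pi\to K(\Pi)$ is a quasi-isomorphism, with a homotopy given by placing $\Pi$ at the start of a chain.

Let $\mc{N}_\Pi\subseteq K(\Pi)$ be the subcomplex of cochains supported on the chains that start with $\Pi$. By removing one maximal element at a time, we see that for downward closed $\mc{P}'\subseteq\mc{P}$, the kernel of the surjection $K(\mc{P})\to K(\mc{P}')$ has a filtration with factors $\mc{N}_\Pi$, $\Pi\in\mc{P}\setminus\mc{P}'$.

\begin{lemma}\label{lem:N}
The cohomology sheaf $\mc{H}^j(\mc{N}_\Pi)$ vanishes for $j<m-|\Pi|$. For every $j$ it has a finite filtration whose factors are line bundles on $C^\Pi$. For each factor, with multidegree $(b_I)_{I\in\Pi}$, there is a tuple $M$ such that
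\[
\ind_\tau\mu(M)\geq r\qquad\text{and}\qquad b_I\leq\sum_{i\in I}e_i(M)\ \text{ for all }I\in\Pi.
\]
\end{lemma}

\begin{proof}
We first show, by induction on $\Pi$, that $\mc{N}_\Pi$ is exact at every $p\notin C^\Pi$. By Lemma~\ref{lem:R}, the map $K(\Pi)\to K(\Pi\wedge\Pi_p)$ is a quasi-isomorphism at $p$. Its kernel is filtered by the $\mc{N}_{\Pi'}$ with $\Pi'\leq\Pi$ and $p\notin C^{\Pi'}$. The factors with $\Pi'<\Pi$ are exact at $p$ by induction, hence so is $\mc{N}_\Pi$.

The complex $\mc{N}_\Pi$ is $\SL_2^\Pi$-equivariant, so each non-zero cohomology sheaf has support exactly $C^\Pi$. Localizing at the generic point of $C^\Pi$ gives a bounded complex of free modules in non-negative degrees, with finite length cohomology, over a regular local ring of dimension $m-|\Pi|$. By the acyclicity lemma \cite{PS}, such a complex is exact in degrees less than the dimension of the ring.

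Now filter $\mc{H}^j(\mc{N}_\Pi)$ by the powers of the ideal of $C^\Pi$. The factors are homogeneous vector bundles on $C^\Pi$, and so are filtered by homogeneous line bundles. The multidegree of such a line bundle is the weight of the maximal torus of $\SL_2^\Pi$ on its fiber at $(0,\dots,0)$. This weight occurs in the space of sections of some $\mc{L}_M$, with $\ind_\tau\mu(M)\geq r$, over the affine open set $(C\setminus\{\infty\})^m$. The monomial $\prod_iz_i^{h_i}$ in that space has weight $\sum_{i\in I}(e_i(M)-2h_i)$ for the block $I$, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
(a) If $\mu(M)_i<\tau$, then $e_i(M)\leq t+A_{\tau-1}<0$. When $\ind_\tau\mu(M)\geq r$, at most $m-r$ blocks of $\Pi$ contain an element $i$ with $\mu(M)_i\geq\tau$. Each line bundle in Lemma~\ref{lem:N} therefore has negative degree on at least $|\Pi|-(m-r)$ factors of $C^\Pi$. By the K\"unneth formula, it has no cohomology in degrees below this number. Hence the hypercohomology of $\mc{N}_\Pi$ vanishes in degrees less than
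\[
(m-|\Pi|)+(|\Pi|-m+r)=r.
\]
By Lemma~\ref{lem:R}, the sheaf $\varpi^*\big((\mc{V}/F^\tau_{r-1}\mc{V})(t)\big)$ is quasi-isomorphic to a complex filtered by the $\mc{N}_\Pi$, so it has no cohomology in degrees less than $r$. The claim follows because $\mc{O}_{\PP^m}$ is a summand of $\varpi_*\mc{O}_{C^m}$.

(b) Let $V'=\bigotimes_c\bw^{m-k_c}\CC^m=V^\vee\oo\det^\ell$, and put $\tau'=\ell+1-\tau$ and $t'=-t-m-1-\ell(d+1)$. By \eqref{eq:dual}, Theorem~\ref{thm:flat} and Serre duality,
\[
\rH^i\big(F_r^\tau\mc{V}(t)\big)^\vee=\rH^{m-i}\big((\mc{V}'/F^{\tau'}_{m-r-1}\mc{V}')(t')\big).
\]
By (a), this vanishes for $i>r$ as soon as $-t'>(\ell-\tau)(d+1)+\sum_{c\leq\ell-\tau}k_c$. That inequality is equivalent to $-t\leq B_\tau$.
\end{proof}

\section{Characters of the graded pieces}\label{sec:char}

It remains to compute an Euler characteristic. Here $V$ is again an arbitrary representation, and there is no restriction on $t$ or $\tau$.

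\begin{theorem}\label{thm:char}
The expression \eqref{eq:formula} is equal to $(-1)^r\chi(\gr^\tau_r\mc{V}(t))$.
\end{theorem}

We start with the local calculation. Let $h_r^\tau(V;q)$ be the Hilbert series of $\Gamma(\bA^m,\gr_r^\tau\mc{V})$, and write $\langle x^\mu\rangle f$ for the coefficient of $x^\mu$ in $f$.

\begin{proposition}\label{prop:local}
With $a=m-r$, we have
\[
h^\tau_r(V;q)=\frac1{(q)_a(q)_r}\sum_{\mu\in\Omega}\langle x^\mu\rangle\Big(\ch V\cdot\prod_{i<j}\kappa_{ij}(x_j/x_i,q)\Big).
\]
\end{proposition}

\begin{proof}
Replacing $(V,\tau)$ by $(V\oo\det,\tau+1)$ multiplies both sides by $q^{\binom m2}$. For each $r$ it therefore suffices to treat $\tau=0$. We write $w_{ij}=x_j/x_i$.

Suppose first that $r=0$. The simple module $W_0$ contains $\CC[\mf{X}]$, so the two are equal. By theorems of Kostant and Hesselink \cite{Kos,Hes}, for any representation $V'$ of $G$ the Hilbert series of $(V'\oo\CC[\mf{gl}_m])^G$ is
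\[
\frac1{(q)_m}\langle x^0\rangle\Big(\ch V'\cdot\prod_{i<j}\frac{1-w_{ij}}{1-qw_{ij}}\Big).
\]
Taking $V'=V\oo\CC[\CC^m]$ and using \eqref{eq:inv} gives the formula.

Suppose next that $r=m$. By \eqref{eq:dual}, the vector bundle $\gr_m^0\mc{V}$ is dual to $\gr_0^1(\mc{V}^\vee)$. The Hilbert series of the fiber of the latter at the origin is $(q)_mh_0^1(V^\vee;q)$, which is known from the previous case. Substituting $q\mapsto q^{-1}$ and $x_i\mapsto x_{m+1-i}^{-1}$ in it gives the formula.

For general $r$, let $P\subset G$ be the stabilizer of $\CC^a\subset\CC^m$. Write $L=\GL_a\times\GL_r$ for its Levi subgroup, $\mf{p}$ for its Lie algebra and $\mf{n}$ for the Lie algebra of its unipotent radical. Let $T$ be the module $W_r/W_{r-1}$ formed for the space $\mf{gl}_r\times\CC^r$. By Proposition~\ref{prop:factors}, it corresponds to $\mc{S}(\mathrm{sgn})[r^2]$ supported on $\mf{gl}_r\times\{0\}$. Pull $T$ back along the projection $\mf{p}\times\CC^m\to\mf{gl}_r\times\CC^r$, and take its $\mc{D}$-module direct image under $\mf{p}\times\CC^m\hookrightarrow\mf{X}$. We obtain a $P\times\CC^\times$-equivariant $\mc{D}$-module $J$. As a representation of $L\times\CC^\times$,
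\[
J=\CC[\mf{gl}_a\times\CC^a]\oo T\oo J',\qquad\ch J'=\prod_{i\leq a<j}\frac1{1-qw_{ij}}\cdot\frac{q^{-1}w_{ij}}{1-q^{-1}w_{ij}}.
\]
Here $J'$ is spanned by the monomials with non-negative exponents in the matrix entries $X_{ij}$ and negative exponents in the entries $X_{ji}$, for $i\leq a<j$.

The module $J$ induces an equivariant $\mc{D}$-module on $G\times^P\mf{X}=G/P\times\mf{X}$. Its direct image on $\mf{X}$ corresponds to $\mc{K}_r$, and so is $W_r/W_{r-1}$. This identification respects the action of $G\times\CC^\times$, since morphisms between equivariant $\mc{D}$-modules for a connected group are automatically equivariant.

We compute the direct image by the relative de Rham complex. Its term in degree $b-ar$ is the homogeneous sheaf on $G/P$ attached to $\bw^b\mf{n}\oo J$. For a $P$-module $E$ one has $(V\oo\rH^i(G/P,E))^G=\rH^i(\mf{n},V\oo E)^L$. Taking Euler characteristics, we find that $h^0_r(V;q)$ is the Hilbert series of
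\[
\sum_{b,i}(-1)^{b-ar+i}\Big(V\oo J\oo\bw^b\mf{n}\oo\bw^i\mf{n}^\vee\Big)^L,
\]
where the exterior powers have degree $0$. The scalars in $\GL_a$ act with non-positive weights on $\CC[\mf{gl}_a\times\CC^a]$ and with weight $-1$ on each $w_{ij}$ in $\ch J'$. Thus only a finite dimensional part of $J'$ contributes, and each term has a well-defined Hilbert series.

Together, $J'$ and the exterior powers contribute the character
\[
\ch J'\cdot\prod_{i\leq a<j}(w_{ij}^{-1}-1)(1-w_{ij})=\prod_{i\leq a<j}\frac{(1-w_{ij})^2}{(1-qw_{ij})(q-w_{ij})}.
\]
The formula now follows by applying the first case to $\CC[\mf{gl}_a\times\CC^a]$ and the second case to $T$.
\end{proof}

From now on $q=u^{-2}$. The torus of $\SL_2$ fixes the divisors $m'\cdot0+m''\cdot\infty$ with $m'+m''=m$. For an equivariant vector bundle $\mc{G}$, the Lefschetz formula \cite[Section~5.11]{CG} reads
\begin{equation}\label{eq:lef}
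\chi(\mc{G})=\sum_{m'+m''=m}\frac{\ch\mc{G}|_{m'\cdot0+m''\cdot\infty}}{(q)_{m'}(q^{-1})_{m''}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The addition map $\PP^{m'}\times\PP^{m''}\to\PP^m$ is \'etale at $(m'\cdot0,m''\cdot\infty)$, and near that point $\mc{E}$ pulls back to the sum of the two Schwarzenberger bundles. By Corollary~\ref{cor:levi}, the corresponding term in \eqref{eq:lef} for $\mc{G}=\gr_r^\tau\mc{V}(t)$ is the sum over $r'+r''=r$ of
\begin{equation}\label{eq:term}
u^{t(m'-m'')}\sum_{V'\boxtimes V''}u^{n(\deg V'-\deg V'')}\,h^\tau_{r'}(V';q)\,h^\tau_{r''}(V'';q^{-1}).
\end{equation}
Here $V'\boxtimes V''$ runs over a decomposition of $V$ into irreducibles for $\GL_{m'}\times\GL_{m''}$, and $\deg$ is the weight of the scalars.

Put $a'=m'-r'$ and $a''=m''-r''$, and let
\[
Q(y)=\sum_{\mu\in\Omega,\ \nu}\gamma_{\mu,\nu}\prod_iy_i^{t+n\mu_i+\nu_i}.
\]
Consider any $y\in\{u,u^{-1}\}^m$ in which $u$ occurs $a'$ times among the first $a$ entries and $r'$ times among the last $r$. Since $\kappa_{ij}(w,1)=1$, the factors with $y_i\neq y_j$ disappear from the series defining $\gamma_{\mu,\nu}$. The remaining factors preserve the total degree in the variables $x_i$ with $y_i=u$, and likewise for $y_i=u^{-1}$. Proposition~\ref{prop:local} then shows that \eqref{eq:term} equals
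\[
\frac{Q(y)}{(q)_{a'}(q^{-1})_{a''}(q)_{r'}(q^{-1})_{r''}}.
\]

By the $q$-binomial theorem, summing over the $y\in\{u,u^{-1}\}^a$ with $a'$ entries equal to $u$ gives
\[
\sum_y\prod_{i=1}^a\frac{y_i^i}{y_i-y_i^{-1}}=\frac{(-1)^{a''}u^{(a+1)(a'-a'')/2}}{(u-u^{-1})^a}\cdot\frac{[a]!}{[a']!\,[a'']!}=\frac{[a]!}{(q)_{a'}(q^{-1})_{a''}}.
\]
Using this identity for $a$ and for $r$, we obtain
\[
\chi(\gr_r^\tau\mc{V}(t))=\frac1{[a]!\,[r]!}\sum_{y\in\{u,u^{-1}\}^m}Q(y)\prod_{i=1}^m\frac{y_i^{\rho_i}}{y_i-y_i^{-1}}.
\]
The theorem follows since $\sum_{y=u^{\pm1}}y^j/(y-y^{-1})=[j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Local freeness is Theorem~\ref{thm:flat}. Suppose that $1\leq\tau\leq\ell$, and write $F_r=F_r^\tau\mc{V}(t)$. As $\bS_\lambda\CC^m$ is a summand of $\bigotimes_c\bw^{k_c}\CC^m$, Theorem~\ref{thm:vanishing} shows that $F_r$ has cohomology only in degrees $\leq r$, and $\mc{V}(t)/F_r$ only in degrees $>r$. The sheaf $F_r/F_{r-1}$ is the cokernel of $F_{r-1}\hookrightarrow F_r$ and the kernel of $\mc{V}(t)/F_{r-1}\twoheadrightarrow\mc{V}(t)/F_r$, so it has cohomology only in degree $r$. The same bounds give
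\[
\rH^r(\mc{V}(t))\simeq\rH^r(F_r)\simeq\rH^r(F_r/F_{r-1}).
\]

If $\tau=0$, then $\mc{V}=\gr_0^\tau\mc{V}$ and $t\geq0$. By \eqref{eq:pres}, the bundle $\mc{E}$ is $0$-regular, hence so are its tensor powers \cite[Proposition~1.8.9]{Laz} and their summands. Thus $\mc{V}(t)$ has no higher cohomology. If $\tau=\ell+1$, then $\mc{V}=\gr_m^\tau\mc{V}$. The Serre dual of $\mc{V}(t)$ is then a non-negative twist of the Schur functor $\mc{V}^\vee\oo(\det\mc{E})^\ell$, so $\mc{V}(t)$ has cohomology only in degree $m$.

In all cases, \eqref{eq:formula} now follows from Theorem~\ref{thm:char}.
\end{proof}

\section{Supernatural Schur functors}\label{sec:super}

We end by determining exactly when the conclusion of \cite[Theorem~3.1]{RS} about supernatural cohomology extends to other Schur functors.

\begin{theorem}\label{thm:super}
Let $d\geq1$, and let $\lambda$ be a partition with at most $m$ parts. The bundle $\bS_\lambda\mc{E}^m_d$ is supernatural if and only if $\lambda_1-\lambda_m\leq1$. Otherwise, fewer than $m$ of its twists are acyclic.
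\end{theorem}

\begin{proof}
After twisting by a power of $\det\mc{E}$, we may assume that $\lambda_m=0$. If $\lambda_1\leq1$, the bundle is supernatural by \eqref{eq:RS}.

Put $N=d+1$ and $\delta=(m-1,\dots,1,0)$, and write $q^\alpha=(q^{\alpha_1},\dots,q^{\alpha_m})$ for $\alpha\in\ZZ^m$. Let $s_\lambda$ denote the Schur polynomial, and let $\zeta_j=s_\lambda(q^{\delta+(N^j)})$. The fiber of $\bS_\lambda\mc{E}$ at $(m-j)\cdot0+j\cdot\infty$ has character $u^{n|\lambda|}\zeta_j$. By \eqref{eq:lef}, $\chi(\bS_\lambda\mc{E}(t))$ is a non-zero multiple of $f(q^{t+1})$, where
\[
f(w)=\sum_{j=0}^m(-w)^j\,s_{(1^j)}(q^\delta)\,\frac{\zeta_j}{\zeta_0}.
\]

Suppose that there are $m$ acyclic twists $t=-1-b_i$, with $b_1>\dots>b_m$. Then $f(w)=\prod_i(1-q^{b_i}w)$. Comparing the orders at $q=0$ of the coefficients of $w^j$ gives
\[
b_m+\dots+b_{m-j+1}=\binom j2+N(\lambda_m+\dots+\lambda_{m-j+1}),
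\]
so $b_i=m-i+N\lambda_i$. The bialternant formula for Schur polynomials gives the symmetry $\zeta_1/\zeta_0=s_{(N)}(q^{\delta+\lambda})/s_{(N)}(q^\delta)$. The coefficient of $w$ therefore yields
\begin{equation}\label{eq:super}
\sum_{i=1}^mq^{m-i+N\lambda_i}=\frac{1+q+\dots+q^{m-1}}{s_{(N)}(q^\delta)}\cdot s_{(N)}(q^{\delta+\lambda}).
\end{equation}

Assume now that $\lambda_1\geq2$, and let $j$ be the largest index with $\lambda_j\geq2$. The identity \eqref{eq:super} also holds for the partition $\bar\lambda$ with $\bar\lambda_i=\min(\lambda_i,1)$, since $\bS_{\bar\lambda}\mc{E}$ is supernatural. Subtract the two identities. On the left, the difference has order $m-j+N$ at $q=0$.

On the right, the fraction is independent of $\lambda$ and has constant term $1$. The polynomial $s_{(N)}$ is the sum of all monomials of degree $N$, and those involving only $x_{j+1},\dots,x_m$ cancel in the difference. Among the others, $x_jx_m^{N-1}$ has the least order, namely $m-j+1$ for $\bar\lambda$ and at least $m-j+2$ for $\lambda$. The difference on the right thus has order $m-j+1$. This forces $N=1$, contradicting $d\geq1$.
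\end{proof}

\end{document}
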